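\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\uCM}{\underline{CM}}
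\newcommand{\op}{\mathrm{op}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\Wh}{\mathrm{Wh}}

\title[Quivers with potential and one-dimensional orders]{Jacobi-finite quivers with potential and Cohen-Macaulay modules over one-dimensional orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given any Jacobi-finite quiver with potential over an algebraically closed field $K$, we construct an Iwanaga-Gorenstein $K[X]$-order whose stable category of Cohen-Macaulay modules is the associated cluster category. The canonical cluster tilting object lifts to a module whose endomorphism algebra is an order of finite global dimension. In particular, every such cluster category has a Noetherian, Krull-Schmidt Frobenius model. We also show that every smooth connective dg algebra with finite-dimensional $H^0$ is the derived quotient, by an idempotent, of a $K[X]$-order of finite global dimension.
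\end{abstract}

\maketitle

\section{Introduction}

In \cite{DL1,DL2}, Demonet and Luo attached a frozen Jacobian algebra to each triangulation of a polygon with at most one puncture. This algebra is a $K[X]$-order, its frozen part is a Gorenstein order, and the Cohen-Macaulay modules over the frozen part form a Frobenius model of a cluster category of type $A$ or $D$. With two punctures, their algebra is no longer an order \cite[\S2.5]{DL2}. We show here that $K[X]$-orders nevertheless account for the cluster categories of all Jacobi-finite quivers with potential, provided that the Gorenstein property is taken in the sense of Iwanaga.

A quiver with potential $(Q,W)$ \cite{DWZ} has a complete Ginzburg dg algebra $\Gamma$, and it is Jacobi-finite if the Jacobian algebra $J=H^0\Gamma$ is finite-dimensional. Its cluster category $\mathcal C(Q,W)=\per\Gamma/\mathcal D_{\rm fd}\Gamma$ is then Hom-finite and $2$-Calabi-Yau, and $\Gamma$ is a cluster tilting object \cite{Am,KeY}. To categorify cluster algebras with coefficients, one looks for Frobenius models of it \cite{FK}.

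Noetherian models are known for several families, coming from preprojective algebras and flag varieties \cite{BIRS,GLS,JKS,DI} or from singularities \cite{AIR,HI}. Pressland \cite{Pr} proposed a construction starting from a general quiver with potential. It requires a certain frozen Jacobian algebra to be Noetherian, which he proved for acyclic quivers. The Higgs categories of \cite{Wu,KW} exist in great generality, but they are only extriangulated in general, and their boundary algebras need not be Noetherian. To our knowledge, the existence of a Noetherian model for an arbitrary Jacobi-finite quiver with potential has remained open.

Throughout, $K$ is an algebraically closed field of any characteristic and $R=K[X]$. An \emph{$R$-order} is an $R$-algebra which is free of finite rank over $R$. It is \emph{Iwanaga-Gorenstein} if it has finite injective dimension on both sides. For such an order we put, following \cite{Bu},
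\[\CM\Lambda=\{M\in\operatorname{mod}\Lambda\mid \Ext^{>0}_\Lambda(M,\Lambda)=0\}.\]
This is a Frobenius category of $R$-free modules. It contains all the $R$-free modules when $\Lambda$ is a Gorenstein order in the sense of \cite{DL2}. Our main result is the following.

\begin{theorem}[Theorem \ref{thm:crepant} and Proposition \ref{prop:CM}]\label{thm:main}
Let $(Q,W)$ be a Jacobi-finite quiver with potential; loops and $2$-cycles are allowed. There are an $R$-order $A$ of finite global dimension and an idempotent $e\in A$ such that, with $\Lambda=eAe$ and $T=Ae$:
\begin{enumerate}
\item $A/AeA$ is the Jacobian algebra of $(Q,W)$;
\item $\Lambda$ is an Iwanaga-Gorenstein $R$-order;
\item $T$ is a cluster tilting object of $\CM\Lambda$, and $\End_\Lambda(T)=A$;
\item there is a triangle-equivalence $\uCM\Lambda\cong\mathcal C(Q,W)$ sending $T$ to $\Gamma$.
\end{enumerate}
The same holds over $K[[X]]$, and then $\CM\Lambda$ is Krull-Schmidt.
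\end{theorem}

\begin{remark}
One can require $A$ to have, among its frozen vertices, any finite family with prescribed numbers of arrows to and from the vertices of $Q$ (Theorem \ref{thm:crepant}). The orders are far from unique, and we do not claim that $A$ is a frozen Jacobian algebra or that $K(X)\otimes_RA$ is semisimple.
\end{remark}

The first half of the proof needs no Calabi-Yau hypothesis.

\begin{theorem}[Theorem \ref{thm:res} and Corollary \ref{cor:sg}]\label{thm:second}
Let $\Gamma$ be a smooth connective dg algebra such that $H^0\Gamma$ is finite-dimensional. Then $\Gamma$ is the derived quotient of an $R$-order $A$ of finite global dimension by an idempotent $e$, and $\per\Gamma/\mathcal D_{\rm fd}\Gamma$ is the singularity category of the order $eAe$.

In particular, every finite-dimensional algebra has the form $A/AeA$ for an $R$-order $A$ of finite global dimension.
\end{theorem}

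Kalck and Yang \cite{KaY} describe singularity categories by means of derived quotients, and Theorem \ref{thm:second} is a converse to their construction.

In Section \ref{s:res}, we prove Theorem \ref{thm:second} by gluing copies of $K$ and $K[x]$. Realizing cells by glued exceptional objects is an idea of Efimov \cite{Ef}; here we must also keep a silting object at each step. In Section \ref{s:CM}, we measure the failure of the Gorenstein property by a bimodule $\Phi$ and remove it by square-zero extensions, which are related to Orlov's twisted tensor products \cite{Or}. There is an obstruction in $\KK_0$. It can be made to vanish because $3$ is odd and because the self-duality of $\Gamma$ has no Whitehead torsion.

In Section \ref{s:ex}, we apply the results to surfaces and show that two natural strengthenings fail: $A$ cannot in general be finite-dimensional, and $\Lambda$ cannot in general be a Gorenstein order in the sense of \cite{DL2}.

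\section{Orders associated with connective dg algebras}\label{s:res}

In this section, $\Gamma$ is a smooth connective dg algebra such that $J=H^0\Gamma$ is finite-dimensional. Each $H^i\Gamma$ is then finite-dimensional \cite[Proposition 2.5]{KaY}. By Morita equivalence we may assume that $J$ is basic. We fix a complete set of primitive orthogonal idempotents $e_i$ and identify $S=\prod Ke_i$ with $J/\rad J$.

\subsection{Notation and preliminaries}

Modules are right modules unless otherwise stated. Tensor products, fibres and pullbacks are derived, $\otimes$ means $\otimes_K$, and dg algebras are considered up to quasi-isomorphism. We write $D$ for the $K$-dual, $Y^\vee=\RHom_A(Y,A)$ for the dual of a module, and $Y^!=\RHom_{A^\op\otimes B}(Y,A\otimes B)$ for the dual of an $(A,B)$-bimodule.

A complex is \emph{finite} if its total cohomology is finite-dimensional, \emph{locally finite} if each cohomology group is, and \emph{$n$-connective} if its cohomology lies in degrees $\le -n$. A morphism is \emph{$n$-connected} if its cone is $n$-connective.

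Let $A$ be connective. A perfect module $Y$ has \emph{weights in $[a,b]$} if $Y$ is $a$-connective and $Y^\vee$ is $(-b)$-connective, or equivalently if $Y\in\add A[a]*\dots*\add A[b]$. A morphism from such a module lifts along any $(b+1)$-connected morphism. We write $A/e$ for the derived quotient by an idempotent $e$ \cite{BCL,KaY}. Thus $H^0(A/e)=H^0A/(e)$, the category $\mathcal D(A/e)$ consists of the $A$-modules $Y$ with $Ye=0$, and a perfect module is killed by $-\otimes_AA/e$ if and only if it lies in $\thick(eA)$.

\begin{definition}
A \emph{dg curve} is a smooth connective dg algebra $A$ such that $H^{<0}A$ is finite-dimensional and $H^0A$ is a finitely generated $K[X]$-module for some central element $X$.

A \emph{model} of $\Gamma$ is a dg curve $A$ with orthogonal idempotents $1=e+\sum e_i$ and a morphism $g:A\to\Gamma$ such that $g(e)=0$ and $g(e_i)=e_i$. We call $e$ the \emph{frozen} idempotent, put $\bar A=A/e$, and also write $g$ for the functor $-\otimes_A\Gamma$. The model
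\begin{itemize}
\item is a \emph{resolution} if $\bar A\to\Gamma$ is a quasi-isomorphism;
\item \emph{has finite lifts} if $H^0\bar A=J$ and each $e_i\bar A$ is isomorphic to $Y\otimes_A\bar A$ for a finite module $Y$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:res}
The dg algebra $\Gamma$ has a resolution which is an $R$-order.
\end{theorem}

Such an order is smooth, so it has finite global dimension. The proof occupies the rest of the section.

Let $A$ be a dg curve. Finite modules are perfect, because $A$ is smooth. Their duals are finite, as one sees after base change to $H^0A$. Let $\gd A<\infty$ be the largest $j$ such that $\Ext^j_A(Y,Y')\neq0$ for some simple $H^0A$-modules $Y,Y'$. Let $Z$ be locally finite. Truncating $Z$ gives
\begin{equation}\label{eq:van}
\begin{aligned}
\Hom_A(Y,Z)&=0&&\text{if $Y$ is finite in degrees $\ge-d$ and $Z$ is $(d+\gd A+1)$-connective,}\\
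\Hom_{A^e}(A,Z)&=0&&\text{if $Z$ is a $(\gd A+1)$-connective bimodule.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:near}
Let $B\to B'$ be a morphism of algebras with finite-dimensional kernel and cokernel. If one of them is finitely generated over $K[X]$ for some central element $X$, then so is the other.
\end{lemma}

\begin{proof}
It suffices to treat surjections and inclusions. Suppose that $B'=B/\mathfrak a$ and that $y\in B$ lifts $X\in B'$. Choose a nonconstant polynomial $p$ such that $p(y)$ kills $\mathfrak a$ on both sides. Then $p(y)^2$ is central and $B$ is finite over it. The other direction is clear.

Suppose that $B\subset B'$. If $X$ is given in $B$, choose a nonconstant $p=p(X)$ with $pB'+B'p\subset B$. Then $p^2b=pbp=bp^2$ for all $b\in B'$. If $X$ is given in $B'$, note that $B$ contains a right ideal of $B'$ of finite codimension, hence a nonconstant polynomial in $X$.
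\end{proof}

\begin{lemma}\label{lem:approx}
Let $A$ be a dg curve and $n$ an integer.
\begin{enumerate}
\item Let $\varepsilon$ be an idempotent and $Y$ a locally finite module, bounded above, with $Y\otimes_AA/\varepsilon=0$. There is an $n$-connected morphism $Y'\to Y$, where $Y'$ is an iterated extension of finite modules $\kappa[m]$ with $m<n$ and
\[\kappa=\cone\bigl(p(X):\varepsilon A\to\varepsilon A\bigr),\qquad p\ne0.\]
The same holds for $(\Gamma,A)$-bimodules, with $\Gamma\otimes\kappa$ in place of $\kappa$. If $F$ is a dg curve, it holds for $(F,A)$-bimodules with $\kappa'\otimes\kappa$ in place of $\kappa$, where $\kappa'$ is finite.
\item Suppose that $A$ is a model with finite lifts and $L\in\per\bar A$. There are a finite $A$-module $V$ and an $n$-connected morphism $V\to L$ inducing $V\otimes_A\bar A\cong L$. The same holds for left modules and for bimodules.
\end{enumerate}
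\end{lemma}

We call a morphism as in (2) an \emph{$n$-approximation}.

\begin{proof}
(1) The top cohomology $H=H^{-m}Y$ is generated by $H\varepsilon$, and is killed by some $p(X)\neq0$. So there is a morphism $\kappa^r[m]\to Y$ which is onto on $H$. Its cone is $(m+1)$-connective and satisfies the same hypotheses, and we repeat. For bimodules, use $\Gamma\otimes\kappa$ or $F\otimes\kappa$. In the last case $\Hom(F\otimes\kappa[m],Y)$ is finite-dimensional, so the morphisms extend to $\kappa'\otimes\kappa[m]$, where $\kappa'$ is the cone of a nonzero polynomial on $F$.

(2) The dg algebra $\bar A$ is smooth with $H^0\bar A=J$, so it is locally finite. Let $Y$ be finite with $Y\otimes_A\bar A=e_i\bar A$. Apply (1), with $\varepsilon=e$, to the fibre of $Y\to e_i\bar A$, and take the cone of the resulting morphism $Y'\to Y$. This settles the case $L=e_i\bar A$. A general $L$ is obtained from these modules by shifts and cones. Given $L_1\to L_2$ and an approximation $V_1\to L_1$, choose an approximation $V_2\to L_2$ so highly connected that $V_1\to L_2$ lifts, and take the cone. For left modules use $Y^\vee$. For bimodules start from tensor products of approximations.
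\end{proof}

\subsection{Two gluing constructions}

We call a dg algebra \emph{triangular} if it is derived Morita equivalent to a triangular matrix dg algebra $\mathsf T$ whose diagonal entries are $K$ or $K[x]$ and whose other entries are finite. We denote the diagonal part of $\mathsf T$ by $\mathsf D$. Recall that a gluing of smooth dg algebras along a perfect bimodule is smooth \cite{LS}.

\begin{lemma}\label{lem:tri}
A connective triangular dg algebra $A$ is a dg curve. Moreover, $A^![1]$ and $A$ are connected by a zigzag of bimodule morphisms with finite cones.
\end{lemma}

\begin{proof}
Write $A=\REnd_{\mathsf T}(Y)$. The morphism $A\to A_1=\REnd_{\mathsf D}(Y\otimes_{\mathsf T}\mathsf D)$ has finite fibre, so $H^{>0}A_1$ is finite-dimensional. Hence, over each factor $K[x]$, the free part of the cohomology of $Y\otimes_{\mathsf T}\mathsf D$ lies in a single degree. Thus $H^{<0}A_1$ is finite-dimensional too, and Lemma \ref{lem:near} applies.

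The second assertion is Morita invariant. The morphism $\mathsf T\otimes_{\mathsf D}\mathsf T\to\mathsf T$ has finite cone. So does its dual $\mathsf T^!\to\mathsf T\otimes_{\mathsf D}\mathsf D^!\otimes_{\mathsf D}\mathsf T$, since finite bimodules are built from tensor products of finite modules. It remains to use $K[x]^![1]\cong K[x]$.
\end{proof}

\begin{construction}\label{con:1}
Let $A$ be a triangular model. Let $F$ be either $K$ or the path algebra $S\langle x\rangle$ of a quiver with vertices $e_i$ and a single arrow $x$, possibly a loop. Consider morphisms of $(F,A)$-bimodules
\[N\to E\to Z,\]
where $N\in\add A$ as an $A$-module, $E$ is finite, $M=\fib(N\to E)$ is connective, and $Z$ is an $(F,\Gamma)$-bimodule which is perfect over $\Gamma$. By passing to a triangular matrix algebra, adjoin to $\per A$ an object $G$ with
\[\REnd(G)=F,\qquad\RHom(A,G)=0,\qquad\RHom(G,A)=E^\vee.\]
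The last identification is induced by an $F$-linear morphism $G\to E$. Put $P'=G\times_EN$. Then $\RHom(A,P')=M$, $\RHom(P',A)=N^\vee$, and $\REnd(P')$ is an extension of $F$ by $\RHom(N,M)$. So $A\oplus P'$ is a silting object, and its dg endomorphism algebra is triangular. We extend $g$ by $gG=\fib(gE\to Z)$, which gives
\[gP'=\fib(gN\to Z).\]

Suppose that $F=K$, $Z=gN$, and $N\to Z$ is the unit of the adjunction. Then $gP'=0$, so $A'=\REnd(A\oplus P')$ is a triangular model in which $P'$ is frozen. We call it an \emph{elementary extension} of $A$. If $A$ has finite lifts, then so does $A'$: the algebra $H^0\bar A'$ is a quotient of $H^0\bar A$ mapping onto $J$, and finite objects of $\per A$ remain finite.
\end{construction}

\begin{construction}\label{con:2}
Let $A$ be a dg curve and let $F$ be $K^r$ or $K[X]$. Let $E$ be an $(F,A)$-bimodule which is perfect over $A$. Choose a triangle of $F$-modules $E_0\to E\to E_1$, compatible with the chosen idempotents of $A$, such that $E_0$ is perfect with connective dual and $E_1$ is $1$-connective. Adjoin to $\per A$ an object $G$ with
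\[\REnd(G)=F,\qquad\RHom(G,A)=0,\qquad\RHom(A,G)=E[-1].\]
The last identification is induced by a morphism $E[-1]\to G$. Put
\[\tilde A=\fib\bigl(A\to E_0^\vee\otimes_FG[1]\bigr).\]
Then $\RHom(G,\tilde A)=E_0^\vee$ and $\RHom(\tilde A,G)=E_1[-1]$, and there is a triangle
\begin{equation}\label{eq:act}
\REnd(\tilde A)\to A\to\RHom_F(E_0,E_1)
\end{equation}
whose second morphism is induced by the action of $A$ on $E$. Hence $A'=\REnd(\tilde A\oplus G)$ is smooth and connective. If $w$ is the idempotent of $G$, then $A'/w=A$, and restriction along $A'\to A$ is the given embedding of $\per A$.
\end{construction}

\subsection{Triangular resolutions}

We first realize the generators of $J$. This is the only step where copies of $K[x]$ are needed.

\begin{lemma}\label{lem:onto}
There is a triangular model with finite lifts.
\end{lemma}

\begin{proof}
The algebra $S$ is a triangular model. Let $A$ be any triangular model, and let $S\oplus\mathfrak r$ be the image of $H^0A$ in $J$, with $\mathfrak r\subset\rad J$. Suppose that $\mathfrak r\ne\rad J$; we construct a model with larger image. Choose $x\in e_a(\rad J)e_b$, for some $a$ and $b$, with $x\notin\mathfrak r$ and $x\mathfrak r\subset\mathfrak r$. Choose $l$ with $x^l=0$. A cocycle lifting $x$ makes $\Gamma$ a left module over $F=S\langle x\rangle$. Put
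\[P=(1-e)A,\qquad N=\Hom_S(F/(x^l),P).\]
The map $\Gamma\to gN$, $\gamma\mapsto(x^k\mapsto x^k\gamma)$, commutes with $x$ up to homotopy. As $F$ is a path algebra, it defines a morphism of $(F,\Gamma)$-bimodules. Evaluation at $1$ splits it over $\Gamma$, so its cone $Z$ lies in $\add\Gamma$.

Let $Z^\circ\to Z$ be obtained by replacing $H^0Z$ with the image of $H^0N$. The bimodule $N$ is perfect, so Lemma \ref{lem:approx}(1), with $\varepsilon=1$, factors $N\to Z^\circ$ through a finite connective bimodule $E$ with $H^0E=H^0Z^\circ$. Construction \ref{con:1} gives an object $P'$ with an action of $F$ such that $gP'=\Gamma$. Let $t:P'\to N\to P$ be the composite with evaluation at $1$. It is $S$-linear and $g(t)=1$.

The image of $\Hom(A,P')$ in $H^0N$ consists of the $\nu$ such that $g\nu(x^k)=x^kg\nu(1)$ for all $k$. As $x\mathfrak r\subset\mathfrak r$, we deduce:
\begin{equation}\label{eq:fac}
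\text{every $a:A\to P$ with $g(a)\in\mathfrak r$ factors through $t$.}
\end{equation}
In particular, all morphisms $eA\to P$ factor through $t$. The space $\Hom(P',P)=\Hom(N,P)$ is spanned by the morphisms $atx^k$ with $a\in\End(P)$. Write $a=s+a'$ with $s\in S$ and $g(a')\in\mathfrak r$. Since $st=ts$, these morphisms also factor through $t$.

So $t$ is a right $\add(P'\oplus eA)$-approximation, and the mutation $P'\oplus eA\oplus\fib(t)$ is silting \cite[Theorem 2.31]{AI}. Its dg endomorphism algebra is a triangular model, with $eA\oplus\fib(t)$ frozen. Its image in $J$ contains $S$ and $x$. It also contains $\mathfrak r$: if $a\in\End(P)$ is written $a=tb$ as in \eqref{eq:fac}, then $g(bt)=g(a)$.

We may therefore assume that $H^0A\to J$ is onto. Factor $P\to\Gamma$ through a finite connective module $E$ with $H^0E=J$. In the corresponding elementary extension, the kernel of $H^0P\to J$ factors through the new frozen object. So we may assume that $H^0\bar A=J$.

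Finally, choose a polynomial $p\neq0$ with $g(p(X))=0$. The unit $e_iA\to e_i\Gamma$ extends to $E=\cone(p(X):e_iA\to e_iA)$. In the corresponding elementary extension $A'$, the finite object $G=\cone(e_iA\to P')$ maps to $e_i\bar A'[1]$. We do this for each $i$.
\end{proof}

Let $A$ be a model with $H^0\bar A=J$. Consider the perfect $\Gamma$-bimodules
\[\Delta_A=\Gamma\otimes_A\Gamma,\qquad\Omega_A=\cone(\Delta_A\to\Gamma).\]
If $C=\cone(\bar A\to\Gamma)$, then $\Omega_A\cong C\otimes_{\bar A}\Gamma[1]$. So $\Omega_A$ and $C[1]$ have the same top cohomology. In particular, $\Omega_A$ is $2$-connective, and $A$ is a resolution if and only if $\Omega_A=0$. We call \emph{tensor} a bimodule $Y'\otimes Y$, where $Y'$ and $Y$ are perfect one-sided modules.

\begin{lemma}\label{lem:cell}
Let $A$ be a triangular model with finite lifts. Suppose that $\Omega_A$ is $m$-connective with $m\ge2$, and let $\omega\in e_jH^{-m}(\Omega_A)e_i$. There are an elementary extension $A'$ and a triangle
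\[\Delta_A\to\Delta_{A'}\to\Gamma e_j\otimes e_i\Gamma[m]\]
such that the induced morphism $\Gamma e_j\otimes e_i\Gamma[m]\to\Omega_A$ is $\omega$. This triangle is the base change of a triangle $A'\otimes_AA'\to A'\to Y'\otimes Y''$ whose last term is a tensor, and the identification of the last terms is factor by factor.
\end{lemma}

\begin{proof}
View $\omega$ as a morphism $e_i\bar A[m-1]\to e_jC$, and let $L$ be its pullback along $e_j\Gamma\to e_jC$. We get $e_j\bar A\to L\to e_j\Gamma$, where $L$ is perfect over $\bar A$ and the first morphism has connective fibre. Choose a highly connected approximation $E\to L$, lift $e_jA\to L$ to $E$, and let $A'$ be the elementary extension given by $e_jA\to E\to e_j\Gamma$.

Put $Y=\cone(G\to E)$. Then $\RHom(Y,A)=0$ and $\RHom(Y,G[1])=K$. So the semiorthogonal decomposition of $\per A'$ gives a triangle of bimodules
\[A'\otimes_AA'\to A'\to Y^\vee\otimes G[1].\]
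We have $gY=e_j\Gamma$ and $gG[1]=\cone(gE\to e_j\Gamma)=e_i\Gamma[m]$. On the object $Y$, this triangle evaluates to $E\to Y\to G[1]$. Naturality with respect to the unit $Y\to e_j\Gamma$ shows that the generator of $\Gamma e_j\otimes e_i\Gamma[m]$ is sent to
\[\cone(gE\to e_j\Gamma)\to\cone(e_j\Gamma\otimes_A\Gamma\to e_j\Gamma)=e_j\Omega_A.\]
This morphism is $\omega$, by the definition of $L$.
\end{proof}

\begin{proposition}\label{prop:trires}
There is a triangular resolution with finite lifts.
\end{proposition}

\begin{proof}
Start with Lemma \ref{lem:onto}. If $\Omega_A\neq0$, apply Lemma \ref{lem:cell} to an element $\omega$ of the top cohomology which is not in its radical. Then $\Omega_{A'}=\cone(\omega)$, so the total dimension of the cohomology of $S\otimes_\Gamma\Omega_A\otimes_\Gamma S$ drops by one. After finitely many steps, $\Omega_A=0$.
\end{proof}

\subsection{Resolutions which are $R$-orders}

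It remains to remove the negative cohomology and the torsion.

\begin{lemma}\label{lem:order}
Let $A$ be a resolution with $H^{<-m}A=0$, where $m\ge0$. Let $\varepsilon$ be an idempotent such that $H^0(\varepsilon A)\,a\neq0$ for all nonzero $a\in H^{-m}A$. Construction \ref{con:2}, with $F=K[X]$ and $E=\varepsilon A$, gives a resolution $A'$ with frozen idempotent $e+w$. If $m>0$, then $H^{\le-m}A'=0$. If $m=0$, then $A'$ is an $R$-order.
\end{lemma}

\begin{proof}
Let $F$ act on $E$ through a cocycle lifting $X$. Take $E_0$ free of finite rank and mapping onto $H^0E$.

If $m=0$, then $E_1[-1]$ is a submodule of $E_0$. By \eqref{eq:act}, $\REnd(\tilde A)$ is the ordinary algebra of pairs $(a,\mu)$, where $a\in A$ and $\mu$ is an $F$-linear endomorphism of $E_0$ lifting the action of $a$ on $E$. So $A'$ is a module-finite $R$-algebra. By hypothesis $\mu$ determines $a$, so $A'$ is torsion-free.

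Let $m>0$. Base change along $A\to H^0A$ gives a morphism with finite cone from $A'$ to a module-finite $R$-algebra of the kind just described. So $A'$ is a dg curve by Lemma \ref{lem:near}. The complex $E_1$ has cohomology in degrees $\geq-m$, and $H^{-m}E\to H^{-m}E_1$ is injective. By hypothesis, the second morphism of \eqref{eq:act} is then injective on $H^{-m}$. Hence $H^{\le-m}A'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Apply Lemma \ref{lem:order} repeatedly, with $\varepsilon=1$, to the resolution of Proposition \ref{prop:trires}.
\end{proof}

\begin{corollary}\label{cor:sg}
\begin{enumerate}
\item Let $A$ be a resolution which is an order, and let $\Lambda=eAe$. There is a triangle-equivalence $\mathcal D^{\rm b}(\operatorname{mod}\Lambda)/\per\Lambda\cong\per\Gamma/\mathcal D_{\rm fd}\Gamma$ sending $Ae$ to $\Gamma$.
\item Every finite-dimensional algebra is isomorphic to $A/AeA$ for some $R$-order $A$ of finite global dimension.
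\end{enumerate}
\end{corollary}

\begin{proof}
(1) We argue as in \cite{KaY}. The functor $Y\mapsto Ye$ identifies $\mathcal D^{\rm b}(\operatorname{mod}\Lambda)$ with $\per A/\thick S$. The functor $g$ identifies $\per A/\thick(eA)$ with $\per\Gamma$; it is dense because every perfect $\Gamma$-module is built from the $e_i\Gamma$ by shifts and cones. So both sides are $\per A/\thick(S,eA)$.

(2) We may assume that the algebra is basic. Present it by a quiver with finitely many relations, and let $\Gamma$ be the dg path algebra with one additional arrow of degree $-1$ for each relation.
\end{proof}

\section{Cohen-Macaulay modules over $\Lambda$}\label{s:CM}

From now on, $\Gamma$ is the complete Ginzburg dg algebra of a Jacobi-finite quiver with potential. We use the following fact, due to Van den Bergh (\cite[Appendix]{Ke}; see \cite[Appendix]{KeY} for the complete case). The bimodule $\Gamma$ has a resolution with one generator for each vertex $i$ and for each arrow $a$, $a^*$, $t_i$ of the Ginzburg quiver. Pairing $a$ with $a^*$ and $i$ with $t_i$ defines an isomorphism
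\begin{equation}\label{eq:eta}
\eta:\Gamma^![3]\xrightarrow{\ \sim\ }\Gamma
\end{equation}
which sends dual generators to generators, up to sign. The algebra $\Gamma$ is locally finite by \cite[Proposition 2.5]{KaY}, so completed and ordinary tensor products agree here, and $\Gamma$ is smooth. Moreover, $\Hom_\Gamma(Y,L)\cong D\Hom_\Gamma(L,Y[3])$ for $Y$ finite and $L$ perfect.

We call a resolution \emph{crepant} if $\RHom_A(S,eA)=0$. This is a weak form of the internal Calabi-Yau property used in \cite{Pr}. We write $S_i=e_iS$.

\begin{theorem}\label{thm:crepant}
The dg algebra $\Gamma$ has a crepant resolution $A$ which is an $R$-order. Given finitely many pairs of vectors $p^s,q^s\in\mathbb N^{Q_0}$, one can require $A$ to have distinct simple modules $\Sigma_s$, with $\Sigma_se\ne0$, such that
\[\dim\Ext^1_A(\Sigma_s,S_i)=p^s_i,\qquad\dim\Ext^1_A(S_i,\Sigma_s)=q^s_i.\]
\end{theorem}

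We first deduce Theorem \ref{thm:main} from it. The proof of Theorem \ref{thm:crepant} is given in Subsections \ref{ss:K} and \ref{ss:surgery}.

\subsection{The defect of a resolution}

Let $A$ be a resolution. Let $\mathcal T$ be the category of locally finite perfect $(A,\Gamma)$-bimodules $Y$ with $\Gamma\otimes_AY=0$. It is contained in $\thick(Ae\otimes\Gamma)$. Put
\[\Theta=A^![3]\otimes_A\Gamma=({}_\Gamma\Gamma_A)^![3].\]
Since $A$ is smooth, for every $A$-module $Y$ we have
\begin{equation}\label{eq:theta}
Y\otimes_A\Theta\otimes_\Gamma S\cong\RHom_A(S,Y)[3].
\end{equation}
Taking $Y=A$ shows that $\Theta$ is perfect over $\Gamma$, hence locally finite. The \emph{defect} of $A$ is the cone $\Phi\in\mathcal T$ of
\[\theta:\Theta\to\Gamma\otimes_A\Theta=\Gamma^![3]\xrightarrow{\ \eta\ }\Gamma.\]

\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item For any $(A,\Gamma)$-bimodule $Y$, we have $\Hom(\Theta,Y)\cong\Hom(\Theta,\Gamma\otimes_AY)$. In any triangle $\Theta\to\Gamma\to\Psi$ with $\Gamma\otimes_A\Psi=0$, we have $\Psi\cong\Phi$.
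\item The defect of the resolution $A^\op$ of $\Gamma^\op$ is $\Phi^![4]$.
\item $A$ is crepant if and only if $\Phi=0$. In this case $A^\op$ is crepant, and $\RHom(S,A)\cong S[-3]$ on both sides.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\RHom(\Theta,Y)=\Gamma\otimes_{\Gamma^e}(\Gamma\otimes_AY)[-3]$, which gives the first assertion of (1). So $\Theta$ is left orthogonal to the kernel of $\Gamma\otimes_A-$, and the second follows. Dualizing $\Theta\to\Gamma\to\Phi$ and shifting gives a triangle $\Gamma\otimes_AA^![3]\to\Gamma\to\Phi^![4]$, so (2) follows from (1). Finally, $\Phi=0$ if and only if $e\Phi=e\Theta[1]$ vanishes. Thus (3) follows from \eqref{eq:theta}, Nakayama's lemma and (2).
\end{proof}

We call an object of $\mathcal T$ \emph{decomposable} if it is built by shifts and cones from bimodules $N\otimes e_i\Gamma$, with $N\in\thick(Ae)$ finite. By Lemma \ref{lem:approx}(1), any $Y\in\mathcal T$ receives highly connected morphisms from decomposable objects. These split, since $Y$ is perfect. So the decomposable objects form a dense triangulated subcategory. By Thomason's theorem \cite[Theorem 2.1]{Th}, $Y$ is decomposable as soon as $[Y]\in\KK_0(\mathcal T)$ is the class of a decomposable object.

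\subsection{Relation to the cluster category}

\begin{proposition}\label{prop:CM}
A crepant resolution which is an $R$-order satisfies the conclusions of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
We have $A/AeA=H^0\Gamma$. Since $eA$ is right orthogonal to $\thick S$, for all $Y\in\operatorname{mod}A$ we have
\[\RHom_\Lambda(Ye,\Lambda)=\RHom_A(Y,eA).\]
So the injective dimension of $\Lambda$ is at most the global dimension of $A$, and $Y=A$ gives $T\in\CM\Lambda$. The same bound holds on the left by Lemma \ref{lem:defect}(3).

The kernel and cokernel of $A\to\End_\Lambda(T)$ are $J$-modules. As $\Hom_A(S,A)$ and $\Ext^1_A(S,A)$ vanish, this morphism is split injective. It is bijective because $\Hom_A(S,\End_\Lambda(T))=0$.

Buchweitz's equivalence $\uCM\Lambda\cong\mathcal D^{\rm b}(\operatorname{mod}\Lambda)/\per\Lambda$ \cite{Bu} and Corollary \ref{cor:sg} give (4). Since $\Gamma$ is cluster tilting, so is $T$.

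Finally, after replacing $X$ by a nonconstant polynomial in $X$, we may assume that $X$ kills $J$ and the $\Sigma_s$. Then $A\otimes_RK[[X]]$ has finite global dimension, has the same derived quotient $\Gamma$, and satisfies the same vanishing conditions. So the arguments apply to it.
\end{proof}

\subsection{A resolution with decomposable defect}\label{ss:K}

The aim of this subsection is the following result.

\begin{proposition}\label{prop:dec}
There is a resolution with finite lifts whose defect is decomposable.
\end{proposition}

We use Whitehead torsion for bimodules, in the following form. For a dg algebra $B$, let $\mathbf W(B)$ be the cofibre of the product
\[\mathbf K(B^\op)\wedge\mathbf K(B)\to\mathbf K(B^e)\]
of connective K-theory spectra. We refer to \cite{BGT} for additivity and localization. A \emph{basis} of a perfect bimodule is a homotopy class of paths from the point it defines in $\mathbf W(B)$ to zero. A tensor has a canonical basis. In a cofibre sequence, bases of two terms determine a basis of the third. Bases are transported by base change and by $(-)^!$. An isomorphism $f$ of based bimodules has a \emph{torsion} $\tau(f)\in\pi_1\mathbf W(B)$, which is additive for composition and for based cofibre sequences. Two cases will occur.

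\begin{itemize}
\item Let $B=\Gamma$. For connective dg algebras, $\KK_0$ and $\KK_1$ depend only on $H^0$. So $\KK_0(\Gamma^e)=\KK_0(\Gamma^\op)\otimes\KK_0(\Gamma)$, and these groups are free. Hence $\pi_0\mathbf W(\Gamma)=0$, and $\Wh:=\pi_1\mathbf W(\Gamma)$ is the quotient of $\KK_1(\Gamma^e)=\KK_1(J^e)$ by the products $\KK_1(\Gamma^\op)\cdot\KK_0(\Gamma)$ and $\KK_0(\Gamma^\op)\cdot\KK_1(\Gamma)$.
\item Let $B=A$ be triangular. The rings $K$, $K[x]$ and $K[x,y]$ have $\KK_0=\mathbb Z$ and $\KK_1=K^\times$. By additivity, $\pi_0\mathbf W(A)=\pi_1\mathbf W(A)=0$. So every perfect $A$-bimodule has a unique basis.
\end{itemize}
For a triangular model $A$, write $\pi=\Gamma\otimes_A-\otimes_A\Gamma$. Then $\pi Y$ has a canonical basis for every $Y\in\per A^e$.

\begin{lemma}\label{lem:simple}
There is a triangular resolution $A$ with finite lifts such that $\eta:\pi A^![3]\to\pi A$ has zero torsion.
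\end{lemma}

\begin{proof}
The resolution used in \eqref{eq:eta} is filtered by tensors, so it gives a basis $\beta$ of $\Gamma$. For $\beta$ and its dual, $\tau(\eta)=0$. The canonical basis of $\pi A^!$ is dual to that of $\pi A=\Delta_A$. It therefore suffices to arrange that the canonical basis of $\Delta_A\cong\Gamma$ is $\beta$.

Start with Proposition \ref{prop:trires}, so that $\Omega_A=0$. The triangles of Lemma \ref{lem:cell} are based. Apply that lemma with $m=2$ and $\omega=0$, $r$ times for each pair $(i,j)$. Then $\Omega_A\cong(\Gamma^e)^r[3]$, with generators given by these tensors. Let $u\in\mathrm{GL}_r(J^e)$, and apply the lemma with $m=3$ successively to the images of the generators under $u$. We obtain a resolution again. The cone of the morphism from the old $\Delta_A$ to the new one is the two-term based complex with differential $\pm u$. So the canonical basis has changed by $\pm[u]$. Every element of $\Wh$ is of this form.
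\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
Take $A$ as in Lemma \ref{lem:simple}. Let $\mathcal U\subset\per A^e$ be the thick subcategory generated by $A$ and the finite bimodules, and let $\mathcal U_0$ be the kernel of $\pi$ on $\mathcal U$. By Lemma \ref{lem:tri}, $A^!\in\mathcal U$.

For $Y,Y_1\in\mathcal U$, the unit $Y\to\pi Y$ lifts to a highly connected approximation $V\to\pi Y$, and $\Hom(Y_1,V)=\Hom(\pi Y_1,\pi Y)$. Together with Lemma \ref{lem:approx}(2), this shows that $\mathcal U/\mathcal U_0\cong\per\Gamma^e$. So there is an exact sequence
\[\KK_1(\Gamma^e)\xrightarrow{\ \partial\ }\KK_0(\mathcal U_0)\to\KK_0(\mathcal U)\to\KK_0(\Gamma^e).\]
For the same reason, $\mathcal D_{\rm fd}A\to\per\Gamma$ and its analogue for left modules are Verdier quotient functors.

For $Y\in\mathcal U_0$, the canonical basis of $\pi Y=0$ is an element of $\Wh$. This defines a homomorphism $t:\KK_0(\mathcal U_0)\to\Wh$, and $t\partial$ is the canonical projection up to sign. Let $H\subset\KK_0(\mathcal U_0)$ be generated by the tensors $Y'\otimes Y$ with both factors finite and one of them killed by base change to $\Gamma$. Then $t(H)=0$. Moreover $\ker(t\partial)$ is generated by products, and $\partial$ maps these into $H$: for $Y$ finite, $\partial(\alpha\cdot[gY])=\partial\alpha\cdot[Y]$ by naturality, and similarly on the other side.

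Choose a highly connected bimodule approximation $V\to\Gamma$. Lift to $V$ the morphisms $A\to\Gamma$ and $A^![3]\to\Gamma$ given by $g$ and $\eta$. Let $C$ and $C'$ be the cones of the two lifts; they lie in $\mathcal U_0$. We claim that
\[z=[C']-[C]\in H.\]
The image of $z$ in $\KK_0(\mathcal U)$ is $[A]-[A^![3]]=[A]-[A^![1]]$. By Lemma \ref{lem:tri}, it comes from an element $y$ of $\KK_0(\mathcal D_{\rm fd}A^\op)\otimes\KK_0(\mathcal D_{\rm fd}A)$. This element maps to zero in $\KK_0(\Gamma^\op)\otimes\KK_0(\Gamma)$. By right exactness of the tensor product, $y$ is a sum of tensors with one factor killed by base change. Hence $z=h+\partial\alpha$ with $h\in H$. Now $t\partial\alpha=t(z)=\pm\tau(\eta)=0$, so $\partial\alpha\in H$. This proves the claim.

The functor $-\otimes_A\Gamma$ maps $\mathcal U_0$ to $\mathcal T$, and sends each generator of $H$ to a decomposable object or to zero. By Lemma \ref{lem:defect}(1), the morphism $\Theta\to V\otimes_A\Gamma$ is the composite of $\theta$ with $\Gamma\to V\otimes_A\Gamma$. So there is a triangle $\Phi\to C'\otimes_A\Gamma\to C\otimes_A\Gamma$, and $[\Phi]$ is the image of $z$. We conclude by Thomason's theorem.
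\end{proof}

\subsection{Proof of Theorem \ref{thm:crepant}}\label{ss:surgery}

The idea is to replace $A$ by its square-zero extension by $\Phi[-2]$. This bimodule is unbounded, so it has to be approximated by a finite one whose tensor square vanishes. We make room for that by adding frozen vertices which have no defect. In the next lemma, it is essential that $C$ does not depend on the modules $L_s$.

\begin{lemma}\label{lem:key}
Let $A$ be a resolution with finite lifts and let $n\ge2$. There is a constant $C$ with the following property. For every finite family of perfect $\Gamma$-modules $L_s$ with weights in $[1,2]$, there is a resolution $A'$, with frozen idempotent $e+w$, such that:
\begin{enumerate}
\item $A'/w=A$, the morphism $A'\to A$ has finite fibre, and $eA'e\to eAe$ is $n$-connected;
\item the simple modules not killed by $w$ are modules $\Sigma_s$ with $\Sigma_s(1-w)=0$ and $g\Sigma_s=L_s$, and the unit $\Sigma_s\to L_s$ induces an isomorphism on $\RHom_{A'}(S,-)$;
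\item $\gd A'\le C$;
\item the defect $\Phi'$ of $A'$ lies in $\thick(A'e\otimes\Gamma)$, and $A\otimes_{A'}\Phi'\cong\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n'=n+\gd A+2$. Let $L$ have weights in $[1,2]$, so that $L=\cone(P_2\to P_1)[1]$ with $P_1,P_2\in\add\Gamma$. Fix $n'$-approximations of the $e_i\Gamma$, and a second set of approximations whose connectivity also exceeds all the weights of the first set. Use direct sums of the first for $P_2$ and of the second for $P_1$. This gives an $n'$-approximation $V\to L$ whose cohomology lies in an interval of degrees independent of $L$. The module $V$ is $1$-connective.

The left module $L^\vee[3]$ also has weights in $[1,2]$. Approximate it in the same way and apply $D$. We obtain a morphism
\[L^*:=D(L^\vee[3])\to U,\]
where $U$ is finite, in degrees $\ge1$ and in an interval independent of $L$. This morphism induces an isomorphism on $\RHom_A(S,-)$, and its fibre $Z$ lies in degrees $\ge n'$.

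For finite $\Gamma$-modules $Y$, Calabi-Yau duality gives a natural isomorphism $\Hom(Y,L^*)\cong\Hom(Y,L)$. As $L^*$ is the homotopy colimit of its finite truncations, this isomorphism is induced by a morphism $L^*\to L$. By \eqref{eq:van} and the Milnor sequence for the truncations of $Z$, we have $\Hom_A(Z,L)=0$. So $L^*\to L$ extends to $U\to L$. By \eqref{eq:van} again, the latter lifts to $V$. We have obtained
\begin{equation}\label{eq:UV}
U\to V\to L,\qquad\text{with }\RHom_A(S,U)\cong\RHom_A(S,L).
\end{equation}

Do this for each $L_s$. Apply Construction \ref{con:2} with $F=\prod_sK$ and $E=\bigoplus_sE^s$, where $E^s=\cone(U_s\to V_s)$. Choose a splitting over $F$ with $E_0=\bigoplus U_s[1]$ and $E_1=\bigoplus V_s$. The result $A'$ is a dg curve by Lemma \ref{lem:near}. Since $L_se=0$, the complex $V_se$ is $(n'-1)$-connective. So (1) follows from \eqref{eq:act}.

Write $G=\bigoplus G_s$ and let $\Sigma_s$ be the pushout of $G_s\leftarrow E^s[-1]\to U_s$. There is a triangle $G_s\to\Sigma_s\to V_s$, and for $Y\in\per A$ we have
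\[\RHom(Y,\Sigma_s)=\RHom_A(Y,U_s),\qquad\RHom(\Sigma_s,Y)=\RHom_A(V_s,Y).\]
Hence $\RHom(G,\Sigma_s)=K$ and $\RHom(\tilde A,\Sigma_s)=\cone(U_s\xrightarrow{1}U_s)=0$. Together with \eqref{eq:UV} and $wA'w=F$, this gives (2). The complex $\RHom(\Sigma_s,\Sigma_{s'})$ differs from $\RHom_A(V_s,U_{s'})$ at most by $K$ in degree $0$. So (3) follows from the uniform bounds on $U_s$ and $V_s$.

By (2), \eqref{eq:theta} and Nakayama's lemma, $\Sigma_s\to L_s$ becomes invertible after tensoring with $\Theta'$. The same is true for $\Gamma$, so $\Sigma_s\otimes_{A'}\Phi'\cong L_s\otimes_{A'}\Phi'=0$. The simple modules over the finite-dimensional algebra $H^0(A'/e)$ are the $S_i$ and the $\Sigma_s$. Hence $(A'/e)\otimes_{A'}\Phi'=0$, that is, $\Phi'\in\thick(A'e\otimes\Gamma)$. Finally $A\otimes_{A'}A=A$, so $A\otimes_{A'}-$ sends $\Theta'$ to $\Theta$ and $\Gamma$ to $\Gamma$. This gives (4).
\end{proof}

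\begin{lemma}\label{lem:sq}
Let $A$ be a dg curve and $I$ a finite connective bimodule with $I\otimes_AI=0$. Let $A^+\to A$ be the square-zero extension with Hochschild class $\xi:A\to I[2]$. Then $A\otimes_{A^+}A\cong\fib(\xi)$ as bimodules mapping to $A$, and $A^+$ is a dg curve.
\end{lemma}

\begin{proof}
Put $Z=I\otimes_{A^+}I$. The fibre $Z'$ of the multiplication $A\otimes_{A^+}I\to I$ has underlying complex $Z[1]$. Moreover,
\[Z=I\otimes_A(A\otimes_{A^+}I)\cong I\otimes_AZ'.\]
So if $Z$ is $k$-connective, it is $(k+1)$-connective. Hence $Z=0$ and $Z'=0$.

By definition, $A^+$ is the pullback of the two sections $A\rightrightarrows A\oplus I[1]$ given by zero and by a derivation representing $\xi$. This derivation is trivialized on $A^+$. So it factors through a bimodule morphism $\fib(A\otimes_{A^+}A\to A)\to I[1]$. As a morphism of left modules, the latter is, up to sign, the multiplication $A\otimes_{A^+}I[1]\to I[1]$. It is therefore invertible, which proves the first assertion.

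In particular, the base change of the bimodule $A^+$ along $(A^+)^e\to A^e$ is perfect. This morphism of connective dg algebras is onto on $H^0$, with nilpotent kernel. By Nakayama's lemma and lifting of idempotents, it reflects perfectness of modules which are bounded above. So $A^+$ is smooth, and Lemma \ref{lem:near} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:surgery}
Let $A$ be a resolution with finite lifts. Let $\Phi_0\to\Phi\to\Psi$ be a triangle of decomposable bimodules, where $\Phi_0$ has weights $\le2$ and $\Psi$ is $2$-connective. Then there is a resolution with finite lifts whose defect is decomposable, has weights $\le2$, and vanishes if $\Phi_0=0$.
\end{proposition}

\begin{proof}
(a) \emph{Lifting the triangle.} Write $\Psi=\Psi_r$, where $\Psi_0=0$ and
\[\Psi_k=\cone(N_k\otimes e_{i_k}\Gamma\to\Psi_{k-1})\]
with $N_k\in\thick(Ae)$ finite and $r\geq1$. Choose a similar description of $\Phi_0$. Choose $c$ such that all the modules and bimodules involved have weights in $[-c,c]$. All of them can be regarded as perfect modules over $B^\op$ or $B^\op\otimes\Gamma$, where $B=eAe$.

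Let $B'\to B$ be $n$-connected, with $n\ge2$. Base change preserves and reflects weights. Between objects with weights in $[-c,c]$, it is $(n-2c)$-connected on $\RHom$. So for $n$ large enough, depending only on $c$, it is an equivalence on the objects with weights in $[-c-1,c+1]$; essential surjectivity follows by induction on the length of the interval of weights. Fix such an $n$, and let $C$ be the constant of Lemma \ref{lem:key}.

For any $A'$ given by that lemma, our data then lift to a triangle $\Phi_0'\to\Phi'\to\Psi'$ in $\thick(A'e\otimes\Gamma)$, whose middle term is the defect of $A'$. The bimodules $\Phi_0'$ and $\Psi'$ are built in the same way from lifts of the modules $N$, with the same weights. These lifts are finite, because $A'\to A$ has finite fibre.

(b) \emph{Choice of $A'$.} For $1\le k\le r$, put $d_k=(r-k+1)(C+2c+3)$. For each vertex $i$ and each $d\in\{d_1,\dots,d_r\}$, put
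\[L_{i,d}=(\tau_{<-d}\,e_i\Gamma)[-d].\]
This module is $1$-connective and perfect. The simple $\Gamma$-modules have weights $\le3$, so $\tau_{\ge-d}\,e_i\Gamma$ has weights $\le d+3$. Hence $L_{i,d}$ has weights in $[1,2]$. Let $A'$ be given by Lemma \ref{lem:key} for this family.

By Lemma \ref{lem:key}(2), the morphism $\tau_{\ge-d}\,e_i\Gamma\to L_{i,d}[d+1]$ lifts to $\Sigma_{i,d}[d+1]$. Let $Y_{i,d}$ be the fibre of the lift. It is a finite module in degrees $[-d,0]$, it comes with a $d$-approximation $Y_{i,d}\to e_i\Gamma$, and
\begin{equation}\label{eq:Ye}
Y_{i,d}\,e=0.
\end{equation}

(c) \emph{Approximating $\Psi'$.} We construct finite $A'$-bimodules $I_k$ and $(d_k-c)$-connected morphisms $I_k\to\Psi'_k$ inducing $I_k\otimes_{A'}\Gamma\cong\Psi'_k$. Put $I_0=0$. Let $Z$ be the cone of $I_{k-1}\to\Psi'_{k-1}$. For $k>1$, the module $\RHom_{A'^\op}(N'_k,Z)$ is $(d_{k-1}-2c)$-connective, and $d_{k-1}-2c>d_k+C$. By \eqref{eq:van},
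\[\Hom(N'_k\otimes Y_{i_k,d_k},Z)=0.\]
So the composite $N'_k\otimes Y_{i_k,d_k}\to N'_k\otimes e_{i_k}\Gamma\to\Psi'_{k-1}$ lifts to $I_{k-1}$. We let $I_k$ be the cone of the lift.

Put $I=I_r[-2]$. It is connective, since $\Psi'$ is $2$-connective. As $N'_k\in\thick(A'e)$, equation \eqref{eq:Ye} gives
\[Ie=0,\qquad I\otimes_{A'}I=0,\qquad\Gamma\otimes_{A'}I=0.\]
By \eqref{eq:van}, the composite $A'\to\Gamma\to\Phi'\to\Psi'$ lifts to $\xi:A'\to I[2]$. Let $A''\to A'$ be the corresponding square-zero extension.

(d) \emph{The new resolution.} By Lemma \ref{lem:sq}, $A''$ is a dg curve and
\[\Gamma\otimes_{A''}A'\cong\Gamma,\qquad A'\otimes_{A''}\Gamma\cong\fib(\Gamma\to\Psi').\]
Hence $\Gamma\otimes_{A''}\Gamma\cong\Gamma$. Moreover $H^0I$ is generated by $eH^0I$, so $H^0(A''/(e+w))=J$. Thus $A''$ is a resolution. It has finite lifts: we have $Y_{i,d}\otimes_{A'}\Psi'=0$, and therefore $Y_{i,d}\otimes_{A''}\Gamma\cong e_i\Gamma$.

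The first isomorphism above gives $A'\otimes_{A''}\Theta''\cong\Theta'$. So there is a triangle
\[\Theta'\to\fib(\Gamma\to\Psi')\to A'\otimes_{A''}\Phi''.\]
The octahedral axiom gives a triangle with the same first two terms and with third term $\Phi_0'$. Both third terms are killed by $\Gamma\otimes_{A'}-$, so $\Theta'$ is left orthogonal to them. Hence $A'\otimes_{A''}\Phi''\cong\Phi'_0$. It follows that $I\otimes_{A''}\Phi''=I\otimes_{A'}\Phi_0'=0$, so $\Phi''$ is the restriction of $\Phi_0'$. Since $A''e=A'e$, it is decomposable and has the same weights as $\Phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crepant}]
Start with the resolution of Proposition \ref{prop:dec}. Lemma \ref{lem:approx}(1), with $n=2$ and with sides exchanged, gives a triangle $\Phi_0\to\Phi\to\Psi$ as in Proposition \ref{prop:surgery}. So we may assume that $\Phi$ is decomposable with weights $\le2$. Then the defect $\Phi^![4]$ of $A^\op$ is decomposable and $2$-connective. We apply Proposition \ref{prop:surgery} to $A^\op$, with $\Phi_0=0$. By Lemma \ref{lem:defect}, we obtain a crepant resolution with finite lifts.

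Next apply Lemma \ref{lem:key} to the modules $L_s=\bigoplus_i(e_i\Gamma)^{p^s_i}[1]\oplus(e_i\Gamma)^{q^s_i}[2]$. The result is crepant by parts (1) and (4) of that lemma. By part (2),
\[\Ext^1(\Sigma_s,S_i)=\Hom_\Gamma(L_s,S_i[1]),\qquad\Ext^1(S_i,\Sigma_s)=D\Hom_\Gamma(L_s,S_i[2]),\]
and these spaces have the required dimensions.

Finally, we apply Lemma \ref{lem:order} repeatedly with $\varepsilon=e$. Its hypothesis holds for every crepant resolution. Indeed, if $a\in H^{-m}A$ is nonzero and $H^0(eA)\,a=0$, then $a$ generates a nonzero left $J$-module. This gives a nonzero morphism $S[m]\to A$ of left modules, contradicting Lemma \ref{lem:defect}(3).

Each step preserves crepancy, because $(e+w)A'$ lies in $\thick(eA,G)$ and
\[\RHom(S,G)=\RHom_A(S,eA)[-1]=0.\]
It also preserves the simple modules $S_i$ and $\Sigma_s$ and the extensions between them, because $A'/w=A$. The last step yields an $R$-order.
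\end{proof}

\section{Surfaces and counterexamples}\label{s:ex}

In this section, we return to triangulated surfaces and discuss the limits of Theorem \ref{thm:main}.

The quiver with potential of a triangulation is Jacobi-finite when the surface has nonempty boundary \cite{LF}. For closed surfaces, with a condition on the coefficients for the sphere with four punctures, its Jacobian algebra is finite-dimensional and symmetric \cite{Lad}. Theorem \ref{thm:main} therefore applies in every genus and with any number of punctures.

\subsection{Dimension zero is not sufficient}

If $A$ is finite-dimensional of finite global dimension, then $\rad A\subset[A,A]$ by Lenzing's theorem (see \cite[\S1]{ILP}). The same inclusion then holds in every quotient of $A$. It fails for a symmetric algebra which is not semisimple, since the symmetrizing form vanishes on commutators but not on the radical. So for closed surfaces, the order $A$ of Theorem \ref{thm:main} cannot be replaced by a finite-dimensional algebra. Related obstructions coming from loops and $2$-cycles are given in \cite{KKP}.

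\subsection{Gorenstein orders are not sufficient}

In \cite{DL2}, an order $\Lambda$ is called Gorenstein if $\Hom_R(\Lambda,R)$ is projective. The counterexample given there for two punctures extends to all such orders.

\begin{proposition}
Let $Q$ be a connected acyclic quiver which is not of Dynkin type. Then $\mathcal C(Q,0)$ is not triangle-equivalent to $\uCM\Lambda$ for any Gorenstein $R$-order $\Lambda$. This applies to twice-punctured polygons, which have affine type.
\end{proposition}

\begin{proof}
Suppose that there is such an equivalence. As $\uCM\Lambda$ is Hom-finite, $K(X)\otimes_R\Lambda$ is semisimple. So the Nakayama functor $\nu$ preserves ranks over $R$, and it is a Serre functor of $\uCM\Lambda$ \cite[\S3.4]{DL2}. Thus $M[2j]\cong\nu^jM$ in the stable category for all $j\in\mathbb Z$. If a polynomial $p\ne0$ kills $\underline{\End}(M)$, then
\[\dim\underline{\Hom}(M,M[2j])\le\deg p\cdot(\operatorname{rank}_RM)^2\qquad\text{for all }j.\]
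But $\Hom_{\mathcal C}(KQ,KQ[-2j])$ contains the preprojective module $\tau^{-2j}KQ$ for $j\geq0$, and the dimensions of these modules are unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} T.~Aihara and O.~Iyama. Silting mutation in triangulated categories. \emph{J. Lond. Math. Soc.} 85 (2012).

\bibitem{Am} C.~Amiot. Cluster categories for algebras of global dimension 2 and quivers with potential. \emph{Ann. Inst. Fourier} 59 (2009).

\bibitem{AIR} C.~Amiot, O.~Iyama and I.~Reiten. Stable categories of Cohen-Macaulay modules and cluster categories. \emph{Amer. J. Math.} 137 (2015).

\bibitem{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada. A universal characterization of higher algebraic K-theory. \emph{Geom. Topol.} 17 (2013).

\bibitem{BCL} C.~Braun, J.~Chuang and A.~Lazarev. Derived localisation of algebras and modules. \emph{Adv. Math.} 328 (2018).

\bibitem{BIRS} A.~B. Buan, O.~Iyama, I.~Reiten and J.~Scott. Cluster structures for 2-Calabi-Yau categories and unipotent groups. \emph{Compos. Math.} 145 (2009).

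\bibitem{Bu} R.-O. Buchweitz. \emph{Maximal Cohen-Macaulay modules and Tate cohomology}. Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{DI} L.~Demonet and O.~Iyama. Lifting preprojective algebras to orders and categorifying partial flag varieties. \emph{Algebra Number Theory} 10 (2016).

\bibitem{DL1} L.~Demonet and X.~Luo. Ice quivers with potentials associated with triangulations and Cohen-Macaulay modules over orders. arXiv:1307.0676.

\bibitem{DL2} L.~Demonet and X.~Luo. Ice quivers with potential arising from once-punctured polygons and Cohen-Macaulay modules. arXiv preprint, April 2014.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky. Quivers with potentials and their representations I. \emph{Selecta Math.} 14 (2008).

\bibitem{Ef} A.~I. Efimov. Wall finiteness obstruction for DG categories. Preprint, 2023.

\bibitem{FK} C.~Fu and B.~Keller. On cluster algebras with coefficients and 2-Calabi-Yau categories. \emph{Trans. Amer. Math. Soc.} 362 (2010).

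\bibitem{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer. Kac-Moody groups and cluster algebras. \emph{Adv. Math.} 228 (2011).

\bibitem{HI} N.~Hanihara and O.~Iyama. Enhanced Auslander-Reiten duality and Morita theorem for singularity categories. arXiv:2209.14090.

\bibitem{ILP} K.~Igusa, S.~Liu and C.~Paquette. A proof of the strong no loop conjecture. \emph{Adv. Math.} 228 (2011).

\bibitem{JKS} B.~T. Jensen, A.~King and X.~Su. A categorification of Grassmannian cluster algebras. \emph{Proc. Lond. Math. Soc.} 113 (2016).

\bibitem{KKP} M.~Kalck, C.~Klapproth and N.~Pavic. Obstructions to semiorthogonal decompositions for singular projective varieties II: Representation theory. arXiv:2404.07816.

\bibitem{KaY} M.~Kalck and D.~Yang. Relative singularity categories I: Auslander resolutions. \emph{Adv. Math.} 301 (2016).

\bibitem{Ke} B.~Keller. Deformed Calabi-Yau completions, with an appendix by M.~Van den Bergh. \emph{J. Reine Angew. Math.} 654 (2011).

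\bibitem{KW} B.~Keller and Y.~Wu. Relative cluster categories and Higgs categories with infinite-dimensional morphism spaces, with an appendix by C.~Fraser and B.~Keller. arXiv:2307.12279.

\bibitem{KeY} B.~Keller and D.~Yang. Derived equivalences from mutations of quivers with potential. \emph{Adv. Math.} 226 (2011).

\bibitem{LF} D.~Labardini-Fragoso. Quivers with potentials associated to triangulated surfaces. \emph{Proc. Lond. Math. Soc.} 98 (2009).

\bibitem{Lad} S.~Ladkani. On Jacobian algebras from closed surfaces. arXiv:1207.3778.

\bibitem{LS} V.~Lunts and O.~Schn\"urer. Smoothness of equivariant derived categories. \emph{Proc. Lond. Math. Soc.} 108 (2014).

\bibitem{Or} D.~Orlov. Smooth DG algebras and twisted tensor product. \emph{Russian Math. Surveys} 78 (2023).

\bibitem{Pr} M.~Pressland. A categorification of acyclic principal coefficient cluster algebras. arXiv:1702.05352.

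\bibitem{Th} R.~W. Thomason. The classification of triangulated subcategories. \emph{Compositio Math.} 105 (1997).

\bibitem{Wu} Y.~Wu. Relative cluster categories and Higgs categories. arXiv:2109.03707.

\end{thebibliography}
\end{document}
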